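\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\def\A{\mathbb A}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\cS{\mathcal S}
\def\cM{\mathcal M}
\def\id{\mathrm{id}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{defalph}[theoalph]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{A sharp phase transition for Birkhoff attractors\\ of dissipative billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider dissipative billiards in an arbitrary strictly convex planar domain with $C^1$ boundary. We prove that the rotation interval of the Birkhoff attractor can only grow when the dissipation is weakened, and that the attractor is an indecomposable continuum exactly when this interval is not a point. Each table therefore has a single critical parameter $\lambda_c$: the attractor is decomposable for $\lambda\le\lambda_c$ and indecomposable for $\lambda>\lambda_c$. The critical parameter equals $1$ if and only if the conservative billiard has an invariant graph of rotation number $\frac12$. It is continuous at generic smooth tables and takes every value in $[0,1]$.
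\end{abstract}

\section{Introduction}

In a dissipative billiard, a particle travels along straight lines in a convex table, and each collision multiplies the sine of its angle with the normal by a factor $\lambda<1$. The billiard map then contracts area. Its global attractor contains a smallest continuum separating the phase space, the Birkhoff attractor. The purpose of this paper is to decide, for every table and every value of $\lambda$, whether this continuum is indecomposable, that is, whether it fails to be the union of two proper subcontinua.

Birkhoff attractors go back to \cite{Bi}. Charpentier \cite{Ch} proved that they are indecomposable when their upper and lower rotation numbers differ, and Le Calvez \cite{LC} developed their theory for twist maps. See \cite{BG,JK,PPS,PT} for the rotation theory of such continua and \cite{AHV} for higher dimensions. Billiards with contracting reflection laws were studied in \cite{MPS,MOP}. Their Birkhoff attractors are the subject of the work \cite{BFL} of Bernardi, Florio and Leguil, which is our starting point; an analogue for symplectic billiards is in \cite{BBFN}.

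Let us fix the setting. A \emph{table} is a compact strictly convex domain $\Omega\subset\R^2$ with $C^1$ boundary of length one, parametrized in arclength by $\Upsilon\colon\T=\R/\Z\to\partial\Omega$. The conservative billiard map $f_1$ acts on $\A:=\T\times[-1,1]$, with coordinates $(s,r)$, where $r$ is the sine of the angle with the inner normal at $\Upsilon(s)$.

\begin{defalph}
A \emph{dissipation} is a continuous function $\lambda\colon\A\to(0,1)$ such that $h_\lambda(s,r):=\lambda(s,r)r$ satisfies
\[
0<h_\lambda(s,r_2)-h_\lambda(s,r_1)<r_2-r_1\qquad\text{whenever } r_1<r_2 .
\]
The associated billiard map is $f_\lambda:=\mathcal H_\lambda\circ f_1$, where $\mathcal H_\lambda(s,r):=(s,h_\lambda(s,r))$.
\end{defalph}

This includes the constants $\lambda\in(0,1)$ and all the dissipations allowed in \cite{BFL}. The complement of the global attractor $\Lambda^0_\lambda:=\bigcap_{n\ge0}f_\lambda^n(\A)$ in $\T\times\R$ has a lower component $U$ and an upper component $V$. The \emph{Birkhoff attractor} is $\Lambda_\lambda:=\overline U\cap\overline V$.

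We record an orbit by the lifts $x_n\in\R$ of its collision points, with $0\le x_{n+1}-x_n\le1$. Let $\Lambda^+_\lambda$ (resp.\ $\Lambda_\lambda^-$) consist of the highest (resp.\ lowest) point of $\Lambda_\lambda$ on each vertical. For orbits through $\Lambda_\lambda^\pm$, the ratio $(x_0-x_{-n})/n$ converges to a constant $\rho^\pm_\lambda$. We call $I_\lambda:=[\rho_\lambda^-,\rho_\lambda^+]$ the \emph{rotation interval}. An \emph{invariant graph} is the graph of a continuous function $\T\to[-1,1]$ that is preserved by $f_1$; the two boundary circles are allowed.

The main theorem of \cite{BFL} on mild dissipation concerns $C^2$ tables with positive curvature. It states that if the zero section $\T\times\{0\}$ lies in an instability region of $f_1$, then $\rho_\lambda^-<\frac12<\rho_\lambda^+$ for $\lambda$ close enough to $1$. The same paper shows that $\Lambda_\lambda$ is a graph for $\lambda$ close enough to $0$, provided that the centers of curvature lie inside the table. This leaves open what happens in between, and in particular whether the attractor can become complicated and then simple again. Our main result settles the whole range.

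\begin{theoalph}\label{main}
For every table $\Omega$ there is a number $\lambda_c=\lambda_c(\Omega)\in[0,1]$ such that, for every constant $\lambda\in(0,1)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda>\lambda_c$;
\item[(b)] $\rho_\lambda^-<\rho_\lambda^+$;
\item[(c)] $\Lambda_\lambda$ is an indecomposable continuum;
\item[(d)] some orbit starting on the zero section satisfies $|x_n-x_0-\frac n2|>1$ for some $n\ge1$.
\end{enumerate}
Moreover, $\lambda_c=1$ if and only if $f_1$ has an invariant graph of rotation number $\frac12$.

For a non-constant dissipation, (b), (c) and (d) are still equivalent. They hold if $\min\lambda>\lambda_c$ and fail if $\max\lambda\le\lambda_c$.
\end{theoalph}

The hypothesis of \cite{BFL} amounts to the absence of invariant graphs of rotation number $\frac12$, so Theorem \ref{main} shows that it is also necessary. It is generic among smooth tables \cite{DOP,BFL} (see \cite{BFLS} for generic properties of analytic tables). It fails for ellipses, for tables of constant width, and for the tables of \cite{Ba}. The implication (c)$\Rightarrow$(b) is a converse of Charpentier's theorem for billiards. The last assertion requires no control of the derivative of $\lambda$, unlike \cite{BFL}. Recall also that, in the smooth case, (b) forces a rotational horseshoe for some power of $f_\lambda$ \cite[Theorem C]{PPS}. We make no claim about the entropy when $\lambda\le\lambda_c$.

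The existence of a threshold comes from a comparison principle. To state it, let $\sigma\colon\R\to\R$ be the lift, with $x<\sigma(x)<x+1$, of the \emph{slap map}, which sends a boundary point to the other end of its normal chord. Its rotation interval is $I_0:=[\rho(\underline\sigma),\rho(\overline\sigma)]$, where $\underline\sigma(t):=\min_{x\ge t}\sigma(x)$, $\overline\sigma(t):=\max_{x\le t}\sigma(x)$, and $\rho$ denotes the rotation number \cite[Section 3.7]{ALM}.

\begin{theoalph}\label{mono}
Let $\Omega$ be a table.
\begin{enumerate}
\item If two dissipations satisfy $\lambda\le\mu$ pointwise, then $\frac12\in I_\lambda\subset I_\mu$.
\item For constant $\lambda$, the functions $\lambda\mapsto\rho_\lambda^\pm$ are left-continuous, and
\[
\lim_{\lambda\to0}I_\lambda=I_0,\qquad \lim_{\lambda\to1}I_\lambda=[1-\omega_*,\omega_*],
\]
where $\omega_*$ is the least number in $[\frac12,1]$ that is the rotation number of an invariant graph.
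\end{enumerate}
\end{theoalph}

For smooth maps with an instability region, the limit as $\lambda\to1$ is due to Le Calvez \cite[Section 8]{LC} and was adapted to billiards in \cite{BFL}; we obtain it by a different argument.

We next let the table vary, for the Hausdorff distance. A $C^2$ table is \emph{non-degenerate} if $(\tau\kappa_0-1)(\tau\kappa_1-1)\ne1$ for every $2$-periodic orbit, where $\tau$ is the length of its chord and $\kappa_0,\kappa_1\ge0$ are the curvatures at the endpoints. This condition is generic, and it holds for non-circular ellipses.

\begin{theoalph}\label{table}
The function $\Omega\mapsto\lambda_c(\Omega)$ has the following properties.
\begin{enumerate}
\item It is upper semicontinuous, and it is continuous at every non-degenerate table.
\item It is positive when $\sigma$ is non-decreasing. It vanishes on all tables close enough to a given regular polygon with an odd number of sides.
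\item It takes every value in $[0,1]$ on analytic tables with positive curvature.
\end{enumerate}
\end{theoalph}

In particular, there is an open set of tables whose Birkhoff attractor is indecomposable for \emph{every} dissipation. These tables accumulate on the disc, for which $\lambda_c=1$, so non-degeneracy cannot be dropped from item 1. Finally, two natural strengthenings of the above results are false.

\begin{theoalph}\label{examples}
\begin{enumerate}
\item There is a $C^\infty$ table for which $\lambda\mapsto\rho_\lambda^+$ is discontinuous.
\item For each $\lambda\in(0,1)$ there is a $C^\infty$ table with positive curvature such that $\Lambda_\lambda$ is a smooth graph, whereas $\Lambda_\mu$ is not a graph for any sufficiently small $\mu>0$.
\end{enumerate}
\end{theoalph}

Thus the property of being a graph, unlike decomposability, is not governed by a threshold. For general dissipative twist maps, discontinuities of the Birkhoff attractor were found in \cite{LC}.

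After the preliminaries of Section \ref{prelim}, we express $\rho^+_\lambda$ in Section \ref{barriers} as a minimum over monotone circle maps, which we call barriers. The key step is in Section \ref{monosection}: although $f_\lambda$ is not reversible, the reversibility of $f_1$ lets us push any barrier above the zero section without changing its rotation number. It then remains a barrier for all stronger dissipations. Theorem \ref{main} is proved in Section \ref{topology}, and Theorems \ref{table} and \ref{examples} in Section \ref{last}.

\section{Dissipative billiard maps and their attractors}\label{prelim}

\subsection{Chord coordinates}

Let $\cS:=\{(x,y)\in\R^2: x\le y\le x+1\}$ and $\ell(x,y):=\|\Upsilon(y)-\Upsilon(x)\|$. If $e$ is the unit vector pointing from $\Upsilon(x)$ to $\Upsilon(y)$, set
\[
p(x,y):=\partial_1\ell(x,y)=-e\cdot\Upsilon'(x),\qquad q(x,y):=-\partial_2\ell(x,y)=-e\cdot\Upsilon'(y).
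\]
These functions extend continuously to $\cS$, and $p(x,\cdot)$ is an increasing homeomorphism from $[x,x+1]$ onto $[-1,1]$. Reversing the chord gives
\begin{equation}\label{rev}
q(x,y)=-p(y,x+1).
\end{equation}
The map $f_1$ lifts to $F_1\colon(x,p(x,y))\mapsto(y,q(x,y))$. It preserves area, because a rectangle $[x_1,x_2]\times[y_1,y_2]\subset\cS$ has area $\ell(x_2,y_2)-\ell(x_1,y_2)-\ell(x_2,y_1)+\ell(x_1,y_1)$ both in the coordinates $(x,p)$ and in the coordinates $(y,q)$.

We identify the chord $(x,y)$ with the point $(s,r)=(x,p(x,y))$, and we write $T(x,y):=(x+1,y+1)$ for the deck translation. The zero section is the graph of $\sigma$. The lift of $f_\lambda$ becomes
\[
F_\lambda(x,y)=(y,\Phi_\lambda(x,y)),\qquad\text{where}\quad p\big(y,\Phi_\lambda(x,y)\big)=h_\lambda\big(y,q(x,y)\big).
\]
The function $\Phi_\lambda$ is uniformly continuous, and it is decreasing in $x$ by \eqref{rev}. We use this formula also for $\lambda=1$ and $\lambda=0$; note that $\Phi_0(x,y)=\sigma(y)$. We will need three elementary facts.

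\emph{Signs.} Along an orbit of $f_\lambda$, the number $r_n=p(x_n,x_{n+1})$ has the sign of $x_{n+1}-\sigma(x_n)$, and also that of $q(x_{n-1},x_n)$. By \eqref{rev},
\begin{equation}\label{sign}
r_n,\qquad \sigma(x_n)-x_{n-1}-1,\qquad x_{n+1}-x_{n-1}-1\qquad\text{have the same sign.}
\end{equation}

\emph{Mirror symmetry.} The substitution $x_n\mapsto n-x_n$ turns orbits of $(\Omega,\lambda)$ into orbits of the mirror image $\check\Omega$, with dissipation $\check\lambda(s,r):=\lambda(-s,-r)$. Hence
\begin{equation}\label{mirror}
\rho_\lambda^-(\Omega)=1-\rho^+_{\check\lambda}(\check\Omega).
\end{equation}

\emph{Continuity.} If tables converge to a table in the Hausdorff distance, their parametrizations, with suitable origins, converge in $C^1$, since limits of supporting lines are supporting lines. Hence $\Phi_\lambda$ depends continuously, in the uniform norm, on the table and on the constant $\lambda\in[0,1]$.

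\subsection{The Birkhoff attractor}

Fix a dissipation $\lambda$. Extend $f_1$ by the identity and $\mathcal H_\lambda$ along the verticals, so that $f_\lambda$ becomes a homeomorphism of $\T\times\R$. Then $U$ and $V$ are the increasing unions of the sets $f_\lambda^n(\{r<-1\})$ and $f_\lambda^n(\{r>1\})$. The map $f_\lambda$ strictly decreases the area of every non-empty open subset of $\A$. So $\Lambda_\lambda^0$ has empty interior, and $U\cup V$ is dense. It follows that $\Lambda_\lambda$ is an invariant \emph{cofrontier}: a continuum whose complement has two components, one at each end, and which is the boundary of both (see \cite[Section 2]{LC}). We denote by $\pi\colon\R^2\to\T\times\R$ the covering map, and put a tilde on preimages by $\pi$.

\begin{lemma}\label{approx}
If $\Gamma\subset\A$ is an essential closed curve and $z\in\Lambda_\lambda$, then $d(z,f_\lambda^n(\Gamma))\to0$. In particular, a closed forward invariant set containing $\Gamma$ contains $\Lambda_\lambda$.
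\end{lemma}

\begin{proof}
Let $B$ be a small disc around $z$. Join it to $\{r<-1\}$ by a path in $U$, and to $\{r>1\}$ by a path in $V$. For large $n$, both paths avoid $f_\lambda^n(\A)$. The essential curve $f^n_\lambda(\Gamma)$ must then meet $B$.
\end{proof}

\section{Barriers and rotation numbers}\label{barriers}

\subsection{Barriers}

Let $\cM$ be the set of continuous non-decreasing maps $g\colon\R\to\R$ with $g(x+1)=g(x)+1$ and $x\le g(x)\le x+1$. We recall that the rotation number of a continuous non-decreasing lift is continuous and non-decreasing in the map, and that
\begin{equation}\label{bounded}
|g^n(x)-x-n\rho(g)|\le1\qquad(x\in\R,\ n\ge0).
\end{equation}
Moreover, $\rho(g)=\frac12$ if $g^2-\id-1$ vanishes somewhere, and otherwise $\rho(g)-\frac12$ has the sign of this function; see \cite[Section 3.7]{ALM}.

For $g\in\cM$, let $g^*(y):=\min g^{-1}(y)$. This function is left-continuous, and $y\le g(x)$ if and only if $g^*(y)\le x$. Define
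\[
D_g:=\{(x,y)\in\cS: y\le g(x)\},\qquad a_g(s):=p(s,g(s)),\qquad b_g(s):=q(g^*(s),s).
\]
Then $D_g=\{r\le a_g(s)\}$ and $F_1(D_g)=\{r\le b_g(s)\}$. Since $f_1$ preserves area,
\begin{equation}\label{area}
\int_\T a_g=\int_\T b_g .
\end{equation}
Furthermore, \eqref{rev} gives $b_g(s)=-p(s,g^*(s)+1)$, so that
\begin{equation}\label{aplusb}
a_g(s)+b_g(s)\quad\text{has the sign of}\quad g^2(x)-x-1,\quad\text{where } x=g^*(s).
\end{equation}

\begin{definition}
Let $\lambda$ be a dissipation or the constant $1$. A map $g\in\cM$ is a \emph{$\lambda$-barrier} if $F_\lambda(D_g)\subset D_g$, that is, if $h_\lambda(s,b_g(s))\le a_g(s)$ for all $s$.
\end{definition}

Barriers are related to the upper map of a circle endomorphism \cite{ALM} and to Angenent's sub- and supersolutions of monotone recurrence relations \cite{An}.

\begin{lemma}\label{closed}
\begin{enumerate}
\item Suppose that $g_i,g_i'\in\cM$ both converge uniformly to $g$, that $F_i\to F_\lambda$ uniformly, and that $F_i(D_{g_i})\subset D_{g_i'}$. Then $g$ is a $\lambda$-barrier.
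\item The $1$-barriers are exactly the lifts of the circle homeomorphisms induced by $f_1$ on invariant graphs. They satisfy $a_g=b_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, approximate $(x,y)\in D_g$ by $(x,\min(y,g_i(x)))\in D_{g_i}$ and pass to the limit.

If $g$ is induced on an invariant graph, then $a_g=b_g$, so $g$ is a $1$-barrier. Conversely, if $b_g\le a_g$, then $b_g=a_g$ by \eqref{area} and left-continuity. The point $(s,a_g(s))$ is then the image under $F_1$ of the chord $(g^*(s),s)$. Thus $f_1^{-1}$ maps the graph of $a_g$ into itself, hence onto itself, as this graph is a circle.
\end{proof}

\subsection{The upper rotation number as a minimum}

The next proposition recasts the description of $\Lambda_\lambda^+$ given by Birkhoff and Le Calvez \cite[Section 4]{LC}. We prove it directly, since our maps need not be differentiable.

\begin{proposition}\label{minimal}
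For every dissipation $\lambda$,
\[
\rho_\lambda^+=\min\{\rho(g): g\text{ is a $\lambda$-barrier}\}.
\]
The minimum is attained at a barrier $g_\lambda$ with the following properties:
\begin{enumerate}
\item every modulus of continuity of $\Phi_\lambda$, for the maximum norm, is one for $g_\lambda$;
\item $g_\lambda\le\overline\sigma+\|\Phi_\lambda-\Phi_0\|_\infty$;
\item some orbit in $\Lambda_\lambda$ satisfies $x_{n+1}=g_\lambda(x_n)$ for all $n\in\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the index $\lambda$. Set $g_0:=\id$ and
\[
g_{n+1}(t):=\max\{\Phi(x,y):(x,y)\in D_{g_n},\ y\le t\}.
\]
If $(x,y)\in D_{g_n}$ and $t<y\le t+\delta$, then $(\min(x,t),t)$ lies in $D_{g_n}$ and is $\delta$-close to $(x,y)$. So $g_{n+1}$ inherits the modulus of continuity of $\Phi$, and belongs to $\cM$. By induction the sequence $(g_n)$ is non-decreasing. It therefore converges uniformly to some $g\in\cM$, which satisfies items 1 and 2. Since $F(D_{g_n})\subset D_{g_{n+1}}$, Lemma \ref{closed} shows that $g$ is a barrier.

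\begin{claim}
For every $z\in\R$, the chord $c(z):=(g^*(z),z)$ belongs to $\tilde\Lambda$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\Gamma:=\{r=-1\}$ and $c_n(z):=(g_n^*(z),z)$. We first show that $c_n(z)\in F^n(\Gamma)$. This is clear for $n=0$. Let $t:=g_{n+1}^*(z)$, and write $z=\Phi(x,y)$ with $(x,y)\in D_{g_n}$ and $y\le t$. Then $g_{n+1}(y)\ge z$, so $y=t$ and $x\ge g_n^*(t)$. Consequently
\[
z=\Phi(x,t)\le\Phi(g_n^*(t),t)\le g_{n+1}(t)=z .
\]
Hence $c_{n+1}(z)=F(c_n(t))$, which completes the induction.

For all but countably many $z$, the set $g^{-1}(z)$ is a point, and then $c_n(z)\to c(z)$. As $F^n(\Gamma)\subset\tilde U$ and $c$ is left-continuous, $c(z)$ lies in the closure of $\tilde U$ for every $z$.

On the other hand, the connected open set $W:=\{r>a_g(s)\}\subset\R^2$ avoids all the curves $F^n(\Gamma)\subset D_g$. So it avoids $\tilde U$, and $\tilde V$ is dense in $W$. Since $c(z)\in\overline W$, the claim follows.
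\end{proof}

By Lemma \ref{approx}, $\tilde\Lambda\subset D_g$. Let $\zeta(z)$ be the highest point of $\tilde\Lambda$ over $z$. Every point of $\tilde\Lambda$ over $z$ is the image of a chord $(x,z)\in\tilde\Lambda$, for which $x\ge g^*(z)$. Since $\Phi$ decreases in $x$, we get $\zeta(z)=F(c(z))$. Also $c(z)=\zeta(g^*(z))$, because $c(z)$ lies on the upper boundary of $D_g$. Thus
\[
F^{-1}\circ\zeta=\zeta\circ g^*,
\]
and backward orbits of points of $\Lambda^+$ satisfy $x_{n+1}=g(x_n)$ for $n<0$. By \eqref{bounded}, $\rho^+$ is well defined and equals $\rho(g)$. Any orbit in the $\alpha$-limit set of such a point satisfies item 3.

Finally, if $g'$ is any barrier, then $\tilde\Lambda\subset D_{g'}$ by Lemma \ref{approx}. Orbits in $\Lambda$ thus satisfy $x_n\le (g')^n(x_0)$ for $n\geq0$, and item 3 gives $\rho(g)\le\rho(g')$.
\end{proof}

\section{Monotonicity of the rotation interval}\label{monosection}

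A stronger dissipation lowers the points above the zero section, but raises those below it. An arbitrary barrier therefore need not survive when $\lambda$ decreases. The following proposition removes this difficulty.

\begin{proposition}\label{key}
Let $\mu$ be a dissipation and let $g$ be a $\mu$-barrier. Then $\rho(g)\ge\frac12$, and there is $G\in\cM$, with $G\ge\sigma$ and $\rho(G)=\rho(g)$, which is a $\lambda$-barrier for every dissipation $\lambda\le\mu$.
\end{proposition}

\begin{proof}
Write $a=a_g$, $b=b_g$. We have $h_\mu(s,b(s))\le a(s)$, and $h_\mu(s,r)$ lies strictly between $0$ and $r$ when $r\neq0$. Hence, at every $s$,
\begin{equation}\label{dicho}
b\ge0\ \Longrightarrow\ a\ge0,\qquad\qquad b<0\ \Longrightarrow\ b<a .
\end{equation}
If $\rho(g)<\frac12$, then $a+b<0$ everywhere by \eqref{aplusb}. By \eqref{dicho}, $b<a$ everywhere, which contradicts \eqref{area}. So $\rho(g)\ge\frac12$.

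We now add to $D_g$ the chords whose reverse lies outside $D_g$:
\[
E:=D_g\cup\{(x,y)\in\cS: g(y)<x+1\}.
\]
By \eqref{rev}, the inequality $g(y)<x+1$ is equivalent to $q(x,y)<-a(y)$. It is also equivalent to $y<g^*(x)+1$, that is, to $p(x,y)<-b(x)$. Therefore
\[
E=\{r\le a\}\cup\{r<-b\},\qquad F_1(E)=\{r\le b\}\cup\{r<-a\}.
\]
Let $A:=\{r\le|a|\}$. Where $a<0$, \eqref{dicho} gives $|a|<-b$; so $A\subset E$. Let $\lambda\le\mu$. If $r\le b(s)$, then $h_\lambda(s,r)\le\max(0,h_\mu(s,r))\le|a(s)|$. If $r<-a(s)$, then $h_\lambda(s,r)\le\max(0,r)\le|a(s)|$. Thus $F_\lambda(E)\subset A$.

In chord coordinates, $A=\{y\le\gamma(x)\}$ for a continuous function $\gamma\ge\max(g,\sigma)$. Set $G(t):=\max_{x\le t}\gamma(x)$. Then $G\in\cM$, $G\ge\max(g,\sigma)$ and $A\subset D_G$. Since $g$ is non-decreasing, both inequalities defining $E$ are preserved when $x$ increases and $y$ decreases. So $A\subset E$ implies $D_G\subset E$. We conclude that
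\[
F_\lambda(D_G)\subset F_\lambda(E)\subset A\subset D_G .
\]

It remains to compute $\rho(G)$. We observe that
\begin{equation}\label{same}
g^2(t)\ge t+1\ \Longrightarrow\ G(t)=g(t).
\end{equation}
Indeed, if $G(t)>g(t)$ then $g(G(t))\ge g^2(t)\ge t+1$, and $(t,G(t))$ would not lie in $E$. If $\rho(g)>\frac12$, then \eqref{same} gives $G=g$. If $\rho(g)=\frac12$, it gives $G=g$ along a $2$-periodic orbit of $g$, so $\rho(G)=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
By \eqref{rev}, if $g$ is a $1$-barrier, then so is $g^{-1}+1$; it corresponds to the graph of $-a_g$ and has rotation number $1-\rho(g)$. In particular, the invariant graphs of $\Omega$ and of $\check\Omega$ have the same rotation numbers. In view of \eqref{mirror}, it is enough to treat $\rho^+$.

Applying Proposition \ref{key} to $g_\mu$ and using Proposition \ref{minimal}, we get $\rho_\lambda^+\le\rho(G)=\rho_\mu^+$. Applying it to $g_\lambda$, we get $\rho_\lambda^+\ge\frac12$. This proves item 1.

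From now on the dissipations are constant. As $G\ge\sigma$ is non-decreasing, $G\ge\overline\sigma$, so $\rho_\mu^+\ge\rho(\overline\sigma)$. Together with item 2 of Proposition \ref{minimal}, this gives $\rho_\mu^+\to\rho(\overline\sigma)$ as $\mu\to0$.

Let $\lambda_i$ increase to $\lambda\in(0,1]$. The maps $g_{\lambda_i}$ are equicontinuous. By Lemma \ref{closed}, a subsequence converges to a $\lambda$-barrier with rotation number $\omega:=\lim\rho^+_{\lambda_i}$. If $\lambda<1$, then $\rho_\lambda^+\le\omega$; with item 1, this is left-continuity. If $\lambda=1$, we have found an invariant graph with rotation number $\omega\ge\frac12$.

To see that $\omega$ is the least such number, let $g$ be a $1$-barrier with $\rho(g)\ge\frac12$, and set $G:=\max(g,g^{-1}+1)$. The set $D_G=\{r\le|a_g|\}$ is mapped into itself by $F_1$ and by every $\mathcal H_\mu$. So $G$ is a $\mu$-barrier for all $\mu$. It satisfies \eqref{same}, whence $\rho_\mu^+\le\rho(G)=\rho(g)$ and $\omega\le\rho(g)$.
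\end{proof}

\section{Decomposable and indecomposable Birkhoff attractors}\label{topology}

One implication of Theorem \ref{main} rests on the following form of Charpentier's theorem.

\begin{theorem}[Barge--Gillette \cite{BG}; see also {\cite[Theorem 1.1]{JK}}]\label{BG}
If a homeomorphism of $\T\times\R$, homotopic to the identity, preserves a decomposable cofrontier, then all points of this cofrontier have the same rotation number in $\T$.
\end{theorem}

Since $\Lambda_\lambda$ is compact and disjoint from $\partial\A$, there is $\delta>0$ such that
\begin{equation}\label{steps}
\delta\le x_{n+1}-x_n\le1-\delta\qquad\text{along all orbits in }\Lambda_\lambda .
\end{equation}
For the converse of Charpentier's theorem we combine \eqref{steps} with minimal generators, a tool taken from \cite{BG,JK}. We work in the sphere $S^2=\R^2\cup\{\infty\}$. The set $\hat\Lambda:=\tilde\Lambda_\lambda\cup\{\infty\}$ is a continuum, being the intersection of two continua that cover $S^2$, namely the closures of $\tilde U$ and $\tilde V$.

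\begin{lemma}\label{connected}
Let $B\subset\tilde\Lambda^0_\lambda$ be a continuum. Let $A$ be either a continuum in $\tilde\Lambda^0_\lambda$ or the set $\hat\Lambda$. Then $A\cap B$ is connected or empty.
\end{lemma}

\begin{proof}
In the first case, the complements of $A$ and of $A\cup B$ in $S^2$ contain the dense connected set $\tilde U\cup\tilde V\cup\{\infty\}$, so both are connected. In the second case, both have exactly two components, one containing $\tilde U$ and one containing $\tilde V$. In either case, by Alexander duality, the restriction $\check H^1(A\cup B)\to\check H^1(A)$ in \v Cech cohomology is injective. If $A\cap B\ne\emptyset$, the reduced Mayer--Vietoris sequence
\[
0\to\check H^0_{\rm red}(A\cap B)\to\check H^1(A\cup B)\to\check H^1(A)\oplus\check H^1(B)
\]
shows that $A\cap B$ is connected.
\end{proof}

\begin{proposition}\label{decomposable}
Let $\lambda$ be a dissipation. If all orbits starting on the zero section satisfy $|x_n-x_0-\frac n2|\le1$ for all $n\ge0$, then $\Lambda_\lambda$ is decomposable.
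\end{proposition}

\begin{proof}
Let $J:=\{0\le s\le1,\ r=0\}$. The arcs $T^{-n}F_\lambda^{2n}(J)$ lie in $\{-1\le s\le2\}$. So a subsequence converges in the Hausdorff distance to a continuum $K_0\subset\tilde\Lambda^0_\lambda$. By Lemma \ref{approx}, $\pi(K_0)\supset\Lambda_\lambda$. By Lemma \ref{connected}, $K_0\cap\tilde\Lambda_\lambda$ is a continuum, and it projects onto $\Lambda_\lambda$. Zorn's lemma provides a continuum $K\subset\tilde\Lambda_\lambda$ which is minimal among those with $\pi(K)=\Lambda_\lambda$.

Suppose that $K$ is indecomposable. Then so is $F_\lambda(K)$. The latter is a finite union of sets $F_\lambda(K)\cap T^jK$, $j\in\Z$, which are continua by Lemma \ref{connected}. An indecomposable continuum is not a finite union of proper subcontinua, so $F_\lambda(K)\subset T^jK$ for some $j$. Then $F_\lambda^n(K)\subset T^{nj}K$ for all $n\ge0$, and the points of $K$ have the integer rotation number $j$. This contradicts \eqref{steps}.

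Hence $K$ is the union of two proper subcontinua. By minimality of $K$, their projections are proper subcontinua of $\Lambda_\lambda$, and they cover it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda$ be any dissipation. By Proposition \ref{minimal} and \eqref{mirror}, both $\rho_\lambda^+$ and $\rho_\lambda^-$ are rotation numbers of orbits in $\Lambda_\lambda$, and they lie in $(0,1)$ by \eqref{steps}. So Theorem \ref{BG} gives (b)$\Rightarrow$(c). Proposition \ref{decomposable} gives (c)$\Rightarrow$(d).

If (b) fails, then $\rho_\lambda^\pm=\frac12$ by Theorem \ref{mono}. Proposition \ref{key} yields a $\lambda$-barrier $G\ge\sigma$ with $\rho(G)=\frac12$. The zero section lies in $D_G$, so orbits starting on it satisfy $x_n\le G^n(x_0)\le x_0+\frac n2+1$. The mirror table gives $x_n\ge x_0+\frac n2-1$, and (d) fails. Thus (b), (c) and (d) are equivalent.

Set $\lambda_c:=\sup\{\lambda\in(0,1): I_\lambda=\{\frac12\}\}$, with $\sup\emptyset=0$. Monotonicity and left-continuity give (a)$\Leftrightarrow$(b). By Theorem \ref{mono}, $\lambda_c=1$ if and only if $\omega_*=\frac12$. The last assertion follows from $I_{\min\lambda}\subset I_\lambda\subset I_{\max\lambda}$.
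\end{proof}

\begin{remark}
We have also obtained a formula: $\lambda_c(\Omega)=\min(\lambda^+(\Omega),\lambda^+(\check\Omega))$, where
\[
\lambda^+(\Omega):=\sup\{\lambda\in(0,1):\ \lambda b_g\le a_g\text{ for some }g\in\cM\text{ with }\rho(g)=\tfrac12\}.
\]
Trial circle maps thus bound $\lambda_c$ from below, while a single finite orbit as in (d) bounds it from above. The conclusion $\rho_\lambda^-<\frac12<\rho_\lambda^+$ of \cite{BFL} holds exactly for $\lambda>\max(\lambda^+(\Omega),\lambda^+(\check\Omega))$.
\end{remark}

\section{The critical parameter as a function of the table}\label{last}

In this section all dissipations are constant.

\subsection{Continuity at non-degenerate tables}

Let $\Psi_\lambda:=T^{-1}F_\lambda^2$. By \eqref{sign}, its fixed points are the chords normal to $\partial\Omega$ at both ends, that is, the critical points of $\ell$. For a non-degenerate table they are isolated, see \eqref{hessian}. We write $P\le P'$ if this inequality holds for both chord coordinates, and $P<P'$ if moreover $P\neq P'$. The following local lemma is proved in Appendix \ref{app}.

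\begin{lemma}\label{local}
Let $\Omega$ be non-degenerate and $0<\lambda<\mu<1$. Suppose that a non-constant backward orbit of $\Psi_\lambda$ decreases to a fixed point $P^*=(x_0^*,x_1^*)$. Then $P^*$ is a saddle of $\Psi_\lambda$, and:
\begin{enumerate}
\item its unstable manifold lies in the closure of the forward $\Psi_\lambda$-orbit of the zero section;
\item if $P<P^*$ lies on its local stable manifold and is close enough to $P^*$, then some forward iterate of $P$ under $\Psi_\mu$ has first coordinate larger than $x_0^*$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{table}, item 1]
For fixed $\lambda$, condition (d) is open in the table. This is upper semicontinuity.

Let $\Omega$ be non-degenerate, and suppose that $\Omega_i\to\Omega$ with $\lambda_c(\Omega_i)<\lambda<\mu<\lambda_c(\Omega)$. After passing to a subsequence, and possibly to mirror images, $\rho^+_\lambda(\Omega_i)>\frac12$ for all $i$. For $\Omega$, Proposition \ref{key} gives $G\ge\sigma$ with $\rho(G)=\frac12$, which is both a $\lambda$-barrier and a $\mu$-barrier. Choose $u>1$ with $G^2(u)=u+1$. The closed set
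\[
B:=\{(x,y)\in D_G: x\le u\}
\]
is forward invariant under $\Psi:=\Psi_\lambda$ and under $\Psi_\mu$.

\emph{Step 1: a monotone chain leaving $B$.} The orbit of $\Omega_i$ given by item 3 of Proposition \ref{minimal} satisfies $x_{n+1}-x_{n-1}-1\ge2\delta_i$ for some $\delta_i>0$. By Lemma \ref{approx}, there are orbits of $\Omega_i$ that start on the zero section and later satisfy $x_{n+1}-x_{n-1}-1\ge\delta_i$ during an arbitrarily long time interval. Restart such an orbit at the last time before this interval at which $r_n\le0$, and translate it so that $x_0\in[0,1]$. By \eqref{sign}, the points $(x_{2j}-j,x_{2j+1}-j)$ increase with $j$ until the end of the interval. Stop as soon as the first coordinate reaches $u+1$, and call $K_i$ the resulting finite set.

A subsequence of $(K_i)$ converges to a compact totally ordered set $K$. Its minimum satisfies $r\le0$ and $x\le1$, so it lies in $B$. Its maximum does not lie in $B$. Consecutive points of $K_i$ are related by the map $\Psi_\lambda$ of $\Omega_i$, so in the limit:
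\begin{enumerate}
\item[(i)] if $P\in K$ is not the maximum, then $\Psi(P)\in K$, $P\le\Psi(P)$, and no point of $K$ lies strictly between them; the symmetric statement holds for $\Psi^{-1}(P)$ if $P$ is not the minimum;
\item[(ii)] if $P<P'$ are consecutive points of $K$, then $P'=\Psi(P)$.
\end{enumerate}

\emph{Step 2: the exit point.} Let $P^*:=\inf(K\setminus B)$. This point is the minimum of $K$, or a limit of smaller points of $K$, or, by (ii), the image of a smaller point of $K$. In all cases $P^*\in B$. Hence $K\setminus B$ accumulates on $P^*$ from above, and $P^*$ is fixed by (i).

Fixed points are isolated. So, by (i), the backward orbits of the points of $K$ slightly above $P^*$ decrease to $P^*$. Lemma \ref{local} applies, and its first item shows that these points lie in $D_G$. Those outside $B$ must then have first coordinate larger than $u$. Therefore the first coordinate of $P^*$ is $u$.

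In particular, $P^*$ is not the minimum of $K$. It has no immediate predecessor, by (ii) and the injectivity of $\Psi$. So it is a limit of points $P<P^*$ of $K$, which lie in $B$. By (i), their forward orbits increase to $P^*$, so they lie on its local stable manifold. By the second item of Lemma \ref{local}, some of them leave $B$ under iteration of $\Psi_\mu$. This is a contradiction.
\end{proof}

\subsection{Examples and further consequences}

\begin{proof}[Proof of Theorem \ref{table}, item 2]
Suppose that $\sigma$ is non-decreasing. If $\sigma^2(u)<u+1$ for some $u$, then $g_\lambda^2(u)<u+1$ for small $\lambda$ by Proposition \ref{minimal}, and so $\rho_\lambda^+=\frac12$. Otherwise, \eqref{aplusb} and $a_\sigma=0$ give $b_\sigma\ge0$, hence $b_\sigma=0$ by \eqref{area}. Then $\sigma$ is a barrier of rotation number $\frac12$ for every $\lambda$. The same applies to $\check\Omega$, so $\lambda_c>0$.

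Now consider the regular $N$-gon of perimeter one, with $N$ odd (for more on its slap map, see \cite{DDDG}). The normal issued at distance $t$ before the midpoint of a side lands at distance $t/\cos\frac\pi N$ after the opposite vertex. If $t+t/\cos\frac\pi N=\frac1{2N}$, the landing point is again at distance $t$ before a midpoint. We obtain a slap orbit that avoids the vertices and advances by $\frac12+\frac1{2N}$ at each step. When tables converge to the polygon, their normals converge away from the vertices. So every table close enough to it has $\sigma^{4N}(x)>x+2N+1$ for some $x$. By \eqref{bounded}, $\rho(\overline\sigma)>\frac12$, and Theorem \ref{mono} gives $\lambda_c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{table}, item 3]
For a smooth table with positive curvature, let $w(\theta)$ be the width in the direction $\theta$. The $2$-periodic orbits correspond to the critical points of $w$. There $\tau=w$ and $w+w''=\kappa_0^{-1}+\kappa_1^{-1}$, so that
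\[
(\tau\kappa_0-1)(\tau\kappa_1-1)-1=-\tau\kappa_0\kappa_1w''.
\]
Thus the table is non-degenerate if and only if $w$ is a Morse function.

By item 2, there is an analytic table $\Omega_0$ with positive curvature, close to a triangle, with $\lambda_c=0$. Adding to its support function a small generic combination of $\cos2\theta$ and $\sin2\theta$, we make it non-degenerate. Let $\Omega_1$ be the disc of perimeter one, and consider the Minkowski combinations $\Omega_t:=(1-t)\Omega_0+t\Omega_1$. They are analytic tables with positive curvature, and their width is Morse for $t<1$. By item 1, $\lambda_c(\Omega_t)$ is continuous on $[0,1)$.

For the disc, the zero section is a normally contracted invariant circle of $f_\lambda$. Such circles persist under $C^1$-small perturbations \cite{HPS}. So, for fixed $\lambda$ and $t$ close to $1$, the map $f_\lambda$ of $\Omega_t$ has an essential invariant circle. It equals $\Lambda_\lambda$ by Lemma \ref{approx}, whence $\lambda_c(\Omega_t)\ge\lambda$. Thus $\lambda_c(\Omega_t)\to1=\lambda_c(\Omega_1)$, and we conclude by the intermediate value theorem.
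\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}, item 1]
Fix a Diophantine number $\omega\in(\frac12,\frac23)$. By Moser's twist theorem \cite{Mo}, for large $k$, all tables $C^k$-close to the disc have an invariant graph of rotation number $\omega$. Tables without an invariant graph of rotation number $\frac23$ are $C^k$-dense (\cite{DOP}, see \cite[Section 6.3]{BFL}). Let $\Omega$ have both properties, and let $g$ be the $1$-barrier with $\rho(g)=\omega$. By \eqref{aplusb}, $a_g=b_g>0$.

Take $C^\infty$ tables $\Omega_i\to\Omega$, in the Hausdorff distance, each with a point of zero curvature. By Mather's theorem \cite{Ma}, they have no invariant graph in the interior of $\A$. So $\rho_\lambda^+(\Omega_i)\to1$ as $\lambda\to1$, by Theorem \ref{mono}. On the other hand, the ratio $a_g/b_g$ computed in $\Omega_i$ tends uniformly to $1$. Hence $g$ is a $\lambda_i$-barrier for $\Omega_i$, for some $\lambda_i<1$ tending to $1$, and $\rho_{\lambda_i}^+(\Omega_i)\le\omega$.

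If $\lambda\mapsto\rho^+_\lambda(\Omega_i)$ were continuous for every $i$, it would take the value $\frac23$ at some $\mu_i\in(\lambda_i,1)$. The corresponding barriers $g_{\mu_i}$ are equicontinuous. By Lemma \ref{closed}, they would accumulate on a $1$-barrier of $\Omega$ with rotation number $\frac23$, a contradiction.
\end{proof}

The last example uses a weighted version of the string construction, in the manner of Cartesian ovals.

\begin{proof}[Proof of Theorem \ref{examples}, item 2]
We ignore the normalization of the perimeter, which is restored by scaling.

\emph{Step 1: tables for which $\Lambda_\lambda$ is a graph.} Let $e(\theta):=(\cos\theta,\sin\theta)$ and let $\eta$ be a smooth $2\pi$-periodic function. For $X\in\R^2$, set $\phi_X:=X\cdot e-\eta$. Define the convex functions $d_+(X):=\max\phi_X$ and $d_-(X):=-\min\phi_X$, and let
\[
\Omega_\eta:=\{\lambda d_++d_-\le1+\lambda\},\qquad C:=\eta'e'-\eta''e,\qquad L_\theta:=C(\theta)+\R\, e(\theta).
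\]
We have $\phi_X'=(X-C)\cdot e'$ and $\phi_X''=-(X-C)\cdot e$. Thus $\theta$ is critical for $\phi_X$ exactly when $X\in L_\theta$, and it is degenerate only when $X=C(\theta)$. By continuation from infinity, for $X$ outside the convex hull of the curve $C$ there are exactly two critical points, a maximum $\theta_+$ and a minimum $\theta_-$. At such points,
\[
\nabla d_\pm=\pm e(\theta_\pm),\qquad D^2d_\pm=\frac{e'(\theta_\pm)\otimes e'(\theta_\pm)}{\|X-C(\theta_\pm)\|}.
\]

Assume that $C$ lies in the interior of $\Omega_\eta$. At $X\in\partial\Omega_\eta$, the oriented line $L_{\theta_+}$ leaves $\Omega_\eta$ and $L_{\theta_-}$ enters it. The boundary is smooth, with normal $\lambda e(\theta_+)-e(\theta_-)$. So the tangential component of $e(\theta_-)$ is $\lambda$ times that of $e(\theta_+)$, which is the dissipative reflection law. The chords carried by the lines $L_\theta$ therefore form a smooth $f_\lambda$-invariant graph, equal to $\Lambda_\lambda$ by Lemma \ref{approx}. If $c_\pm>0$ are the cosines of the angles between $L_{\theta_\pm}$ and the normal, the curvature at $X$ is
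\begin{equation}\label{curv}
\kappa=\sum_\pm\frac{w_\pm c_\pm}{\|X-C(\theta_\pm)\|}>0,\qquad (w_+,w_-):=\frac{(\lambda c_+,c_-)}{\lambda c_++c_-}.
\end{equation}

\emph{Step 2: a concavity inequality.} Take $\eta_0:=\varepsilon\cos2\theta$ with $\varepsilon>0$ small. The table $\Omega_{\eta_0}$ is symmetric in both axes, with polar equation $1-\varepsilon'\cos2\theta+O(\varepsilon^2)$, where $\varepsilon':=\frac{1-\lambda}{1+\lambda}\varepsilon$. At an end $X_0$ of its horizontal axis, whose length we call $\tau$, we get $\tau\kappa=2-8\varepsilon'+O(\varepsilon^2)<2$.

Let $\tau_X(\varphi)$ be the length of the chord issued from $X$ at angle $\varphi$ with the inner normal, and set $Q_X(\tan\varphi):=\cos\varphi/\tau_X(\varphi)$. A Taylor expansion of the boundary at $-X_0$ gives
\[
\tau\, Q_{X_0}(m)=1+\Big(\frac{\tau\kappa}2-1\Big)m^2+o(m^2).
\]
Hence $Q_X$ is strictly concave on a fixed neighborhood of $0$ for all $X$ near $X_0$.

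Fix a boundary point $X\ne X_0$ close to $X_0$. The chords issued from $X$ along $L_{\theta_\pm}$ have lengths $\tau_\pm$ and small slopes $m_\pm=\tan\varphi_\pm$. The reflection law reads $w_+m_++w_-m_-=0$. The slopes are not zero: otherwise $\theta_-=\theta_++\pi$, which forces $\eta_0'(\theta_+)=0$ and puts $X$ on an axis. By Jensen's inequality,
\[
\sum_\pm\frac{w_\pm c_\pm}{\tau_\pm}<\frac1{\tau_X(0)} .
\]
Choose interior points $C_\pm$ of the two chords, so close to their far ends that this inequality still holds with $\|X-C_\pm\|$ in place of $\tau_\pm$.

\emph{Step 3: flattening the boundary at $X$.} Write $C_\pm=C(\theta_\pm)-M_\pm e(\theta_\pm)$. Given $\delta>0$, choose a smooth $\psi$, supported within distance $\delta$ of $\theta_\pm$, such that
\[
\psi(\theta_\pm)=\psi'(\theta_\pm)=0,\qquad\psi''(\theta_\pm)=M_\pm,\qquad\|\psi\|_{C^1}\le\delta,
\]
and such that, near $\theta_\pm$, the function $\psi''$ stays $\delta$-close to the interval with ends $0$ and $M_\pm$. Let $\eta:=\eta_0+\psi$. As $\delta\to0$, we have $\Omega_\eta\to\Omega_{\eta_0}$, while the new curve $C$ stays $O(\delta)$-close to the convex hull of the old one and of $C_\pm$. So Step 1 applies to $\Omega_\eta$.

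The critical points and values of $\phi_X$ are unchanged. So $X\in\partial\Omega_\eta$, with the same normal, but now $C(\theta_\pm)=C_\pm$. By \eqref{curv}, for small $\delta$, the table $\Omega_\eta$ satisfies $\kappa<1/\tau_X(0)$ at $X$. At this point $\sigma'=-\partial_{11}\ell/\partial_{12}\ell<0$, since $\partial_{11}\ell=1/\tau_X(0)-\kappa$.

We finish as in \cite[Section 5.2]{BFL}. If $\Lambda_\mu$ is a graph, the lift of the induced circle homeomorphism is increasing and lies within $\|\Phi_\mu-\Phi_0\|_\infty$ of $\sigma$. This is impossible for small $\mu$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{local}: invariant manifolds at $2$-periodic points}\label{app}

Let $(x_n^*)$ be the orbit of $P^*$ and $\tau$ the length of its chord. Let $\kappa_n$ be the curvature at $x_n^*$, and set $\alpha_n:=\tau\kappa_n-1$ and $k:=\alpha_0\alpha_1\ne1$. The Hessian of $\ell$ at $(x_n^*,x_{n+1}^*)$ is
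\begin{equation}\label{hessian}
\frac1\tau\begin{pmatrix}-\alpha_n&1\\1&-\alpha_{n+1}\end{pmatrix},
\end{equation}
with determinant $(k-1)/\tau^2\neq0$. Hence $\sigma'(x_n^*)=\alpha_n$, and the linearized dynamics is
\begin{equation}\label{lin}
\xi_{n+1}+\lambda\xi_{n-1}=(1+\lambda)\alpha_n\xi_n .
\end{equation}
As in \cite[Appendix A]{BFL}, $D\Psi_\lambda(P^*)$ has determinant $\lambda^2$ and trace $(1+\lambda)^2k-2\lambda$.

Write the given backward orbit as $x_n=x_n^*+\xi_n$, with $0\le\xi_{n-2}\le\xi_n$ and $\xi_n\to0$ as $n\to-\infty$. By \eqref{sign},
\[
0\le\xi_{n-1}\le\sigma(x_n^*+\xi_n)-\sigma(x_n^*)\qquad(n\le0).
\]
None of these $\xi_n$ vanishes, since the orbit would then be constant. Dividing by $\xi_n$ and passing to the limit gives $\alpha_0,\alpha_1\ge0$. If $k<1$, the trace would lie in $[-2\lambda,1+\lambda^2)$ and $P^*$ would be a sink, to which no non-constant backward orbit converges. So $k>1$ and $\alpha_0,\alpha_1>0$.

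The sequence $\xi_n=t^n\alpha_n^{-1/2}$ solves \eqref{lin} if and only if $t$ is a root of
\[
\chi_\lambda(t):=t(t-\sqrt k)+\lambda(1-\sqrt k\,t).
\]
This polynomial is positive at $0$ and negative at $1/\sqrt k$ and at $\sqrt k$. Its roots thus satisfy
\[
0<t_s(\lambda)<1/\sqrt k<\sqrt k<t_u(\lambda).
\]
So $P^*$ is a saddle, with positive eigenvalues $t_s^2,t_u^2$ and eigenvectors $v(t_s),v(t_u)$, where $v(t):=(1,t\sqrt{\alpha_0/\alpha_1})$. The zero section is tangent to $(1,\alpha_0)=v(\sqrt k)$, hence transverse to the stable manifold. Item 1 follows from the inclination lemma.

The point $P^*$ is likewise a saddle of $\Psi_\mu$. Since $\chi_\mu>\chi_\lambda\ge0$ on $[0,t_s(\lambda)]$, we have $t_s(\lambda)<t_s(\mu)$. For $P$ as in item 2, the direction of $P-P^*$ tends to that of $-v(t_s(\lambda))$. In the basis $v(t_s(\mu)),v(t_u(\mu))$, the second component of this vector is
\[
\frac{t_s(\mu)-t_s(\lambda)}{t_u(\mu)-t_s(\mu)}>0 .
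\]
So $P$ lies off the local stable manifold of $\Psi_\mu$, on the side of the unstable branch tangent to $+v(t_u(\mu))$. As the eigenvalues are positive, its $\Psi_\mu$-orbit leaves a neighborhood of $P^*$ along this branch, where the first coordinate exceeds $x_0^*$. \qed

\end{document}
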